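\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ov}{\overline}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Equidistribution of crank counts for overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11P83, 11F33; Secondary: 11F37, 11N36}

\begin{document}
\begin{abstract}
Bringmann, Lovejoy, and Osburn attached two residual cranks to an
overpartition. We determine how the number of overpartitions of $n$ with
residual crank $m$ is distributed modulo powers of $2$, as $m$ and $n$ vary.
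Almost all of these numbers are divisible by $8$. The quotients are
equidistributed modulo every power of $2$, and neighboring quotients are
independent. This proves an analogue of the Parkin--Shanks conjecture for these
statistics. The proof combines modular forms of half-integral weight with a
transference argument for sums over almost primes along parabolas.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that a partition has $w$ parts equal to $1$. Its crank \cite{AG} is its
largest part when $w=0$. When $w>0$, it is the number of parts exceeding $w$,
minus $w$. For $n\neq1$, the number $M(m,n)$ of partitions of $n$ with crank $m$
is given by \cite{AG,Gar}
\begin{equation}\label{crank}
\sum_{n\geq0}M(m,n)q^n=\prod_{i\geq1}\frac1{1-q^i}\,
\sum_{j\geq1}(-1)^{j-1}q^{j(j-1)/2+j|m|}(1-q^j),
\end{equation}
and we use this formula as the definition when $n=1$.

Congruences for partition functions are plentiful, but they say little about
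typical values. Parkin and Shanks \cite{PS} conjectured that $p(n)$ is odd for
half of all $n$. Both parities occur in every arithmetic progression \cite{Ra}
and along explicit sequences \cite{On}, and every residue class modulo an
integer prime to $6$ occurs infinitely often \cite{New}. The known lower bounds
for the number of odd values (see \cite{BGS,Wan}) do not reach positive density.
For the crank, Mahlburg \cite{Ma2} found infinitely many congruences in
arithmetic progressions. We know of no earlier equidistribution theorem for the
residues of rank or crank counts. Here we prove one for overpartitions.

An \textit{overpartition} \cite{CL} is a partition together with a choice, for
each part size that occurs, of whether to overline one part of that size. For
example, the overpartitions of $3$ are
\[
3,\quad\ov3,\quad2+1,\quad\ov2+1,\quad2+\ov1,\quad\ov2+\ov1,\quad
1+1+1,\quad\ov1+1+1.
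\]
Their counting function $\ov p(n)$ has generating function
\[
\ov P(q):=\sum_{n\geq0}\ov p(n)q^n=\prod_{i\geq1}\frac{1+q^i}{1-q^i}
=\frac1{\Theta(-q)},\qquad\Theta(q):=\sum_{n\in\Z}q^{n^2}.
\]

Bringmann, Lovejoy, and Osburn \cite{BLO} defined two \textit{residual cranks}.
For the first, delete the overlined parts and take the crank of what remains.
For the second, delete the odd parts as well, and halve the remaining parts
before taking the crank. Write $\ov M(m,n)$ and $\ov{M2}(m,n)$ for the resulting
counts, with the convention inherited from \eqref{crank}. Their generating
functions in $n$ are the cases $r=1$ and $r=2$ of
\begin{equation}\label{gf}
\ov P(q)\sum_{j\geq1}(-1)^{j-1}q^{r(j(j-1)/2+j|m|)}(1-q^{rj}).
\end{equation}
The paper \cite{BLO} proves exact relations and congruences for the moments of
these counts. Our main result concerns the counts themselves. Throughout,
$X\to\infty$ and $Y=Y(X)$ satisfies
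\begin{equation}\label{range}
X^{1/2}\leq Y=o(X/\log X).
\end{equation}
The lower end of this range is the typical size of the crank.

\begin{theorem}\label{main}
Fix $k\geq3$, $s\geq1$, and integers $b_1,\dots,b_s$. Among the pairs $(m,n)$
with $|m|\leq Y$ and $1\leq n\leq X$, the proportion satisfying
\[
\ov M(m,n+i)\equiv8b_i\pmod{2^k}\qquad(1\leq i\leq s)
\]
tends to $2^{(3-k)s}$. The same holds with $\ov{M2}(m,n+2i)$ in place of
$\ov M(m,n+i)$.
\end{theorem}

In particular, $\ov M(m,n)/8$ is an odd integer for half of all pairs. More
generally, for $j\geq3$, the exact power of $2$ dividing $\ov M(m,n)$ is $2^j$
for a proportion $2^{2-j}$ of the pairs. Each $m$ gives a partition function of
$n$, and almost all of these functions are equidistributed individually.

\begin{corollary}\label{cor}
Fix $k\geq3$, $b\in\Z$, and $\varepsilon>0$. For all but $o(Y)$ integers $m$
with $|m|\leq Y$, we have
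\[
\left|\frac1X\#\left\{1\leq n\leq X:\ov M(m,n)\equiv8b\!\!\pmod{2^k}\right\}
-2^{3-k}\right|<\varepsilon.
\]
The same holds for $\ov{M2}$.
\end{corollary}

The behavior of $\ov p(n)$ itself is quite different. Mahlburg \cite{Ma1} and
Kim \cite{Ki} showed that it is almost always divisible by $64$ and by $128$,
respectively. Proposition \ref{finite} below shows that modulo any power of $2$
it is supported on almost primes, up to square factors. By \eqref{gf}, a crank
count is a signed sum of values of $\ov p$ at the points of two parabolas. We
show that the points where $\ov p$ does not vanish act on such a sum like
independent random points, without determining the values of $\ov p$ there.
The model for this is Gallagher's conditional Poisson law for primes
\cite{Gal}. Our use of a pseudorandom majorant comes from Green and Tao
\cite{GT}, and the replacement of sparse factors one at a time is close to the
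densification method of Conlon, Fox, and Zhao \cite{CFZ}.

\begin{remark}
These results fall short of the Parkin--Shanks conjecture itself. They require
$m$ to grow with $X$, and they say nothing about odd moduli or about the crank
of ordinary partitions. In the last two cases we have no sparse set that is
known to contain the support.
\end{remark}

\begin{remark}
One input is a recent preprint: the theorem of \cite{OAI} that no Dirichlet
$L$-function vanishes in $\operatorname{Re}s>7/8$. It enters only through
\eqref{pnt} and \eqref{short}.
\end{remark}

Section 2 locates the support of $\ov p(n)$ modulo $2^k$ and shows that it is
well distributed. Section 3 contains the transference argument. Theorem
\ref{main} and Corollary \ref{cor} are deduced in Section 4. We write
$e(x):=e^{2\pi ix}$, and the letters $p$ and $\ell$ denote primes.

\section{Overpartitions modulo powers of two}
Fix $k\geq4$, and let $\omega^*(n)$ be the number of odd primes dividing $n$ to
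an odd power. Since $\Theta^{2^k}\equiv1\pmod{2^k}$, we have
\[
(-1)^n\ov p(n)\equiv c(n)\pmod{2^k},\qquad
\text{where}\quad\sum_{n\geq0}c(n)q^n:=\Theta^{2^k-1}.
\]
This is a modular form of weight $\lambda+\frac12$ on $\Gamma_0(4)$, with
$\lambda=2^{k-1}-1$. We refer to \cite{Sh} for the Hecke operators, twists, and
$U$- and $V$-operators used below.

The first result is only a tool here. Its proof uses Zhao's method \cite{Zh} of
induction on the number of prime factors.

\begin{proposition}\label{finite}
The function $\omega^*$ is bounded on the set of $n\geq1$ with
$2^k\nmid\ov p(n)$.
\end{proposition}

\begin{proof}
The operators $T(p^2)$, including $T(4)=U(4)$, preserve the lattice of forms in
$M_{\lambda+1/2}(\Gamma_0(4))$ with integer coefficients. Hence, for squarefree
$n$, each $c(nu^2)$ is the $n$th coefficient of a form in this lattice. The
space has a basis of eigenforms for the $T(p^2)$ with $p$ odd, defined over a
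number field $K$. Fix a prime $\mathfrak p$ of $K$ above $2$, and let
$\sum b(n)q^n$ belong to this basis. It suffices to show that $b(n)\to0$
$\mathfrak p$-adically as $\omega^*(n)\to\infty$ through squarefree $n$ in a
fixed square class of $\Q_2$. Let $D$ be the discriminant of
$\Q(\sqrt{(-1)^\lambda n})$.

Suppose first that the form is cuspidal. It corresponds to a newform
$F=\sum A(n)q^n$ of weight $2\lambda$ and level $1$ or $2$. Waldspurger's
theorem \cite{Wa} says that, on our square class, $b(n)^2$ is a constant
multiple of $|D|^{\lambda-1/2}L(F\otimes\chi_D,\lambda)$. Equivalently,
$b(n)^2=C\Lambda(D)$ for a constant $C$, where
\[
\Lambda(D):=\sum_{x\bmod|D|}\chi_D(x)\mu(x,|D|),\qquad
\mu(x,w):=\int_{x/w}^{i\infty}F(z)(wz-x)^{\lambda-1}\,dz.
\]
By Manin's theory of modular symbols \cite{Man}, all $\mu(x,w)$ lie in one
finitely generated $\mathcal O_K$-module $\mathcal L\subset\C$. If $\chi$ is a
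real character modulo $w$ and $p\nmid2w$, the Hecke relation at $p$ gives
\begin{equation}\label{dist}
\sum_{\substack{x\bmod pw\\p\nmid x}}\chi(x)\mu(x,pw)
=\left(A(p)-2\chi(p)p^{\lambda-1}\right)\sum_{x\bmod w}\chi(x)\mu(x,w).
\end{equation}
The factor in parentheses lies in $\mathfrak p$. Indeed, by Tate's theorem
\cite{Ta}, every semisimple two-dimensional Galois representation modulo $2$
that is unramified outside $2$ is trivial.

Write $\chi_D=\chi_0\prod_{i=1}^u\leg{\cdot}{p_i}$, where $\chi_0$ has conductor
dividing $8$. Then
\[
\sum_{x\in(\Z/D\Z)^\times}\chi_0(x)\prod_{i=1}^u\left(1+\leg{x}{p_i}\right)
\mu(x,|D|)\in2^u\mathcal L.
\]
Expand the product and apply \eqref{dist}. One term is $\Lambda(D)$. Each other
term is an element of $\mathfrak p^{u-v}$ times some $\Lambda(D')$, where $D'$
has $v<u$ odd prime factors. By induction,
$\Lambda(D)\in\mathfrak p^u\mathcal L$. Applying a $K$-linear projection
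$\C\to K$ to $b(n)^2=C\Lambda(D)$ shows that $b(n)^2$ has $\mathfrak p$-adic
valuation at least $u-O(1)$.

For an Eisenstein series, $b(n)$ is a constant multiple of
$L(1-\lambda,\chi_D)$ on our square class \cite{Co}. It is therefore a constant
multiple of $\Lambda(D)$, now formed with
$\mu(x,w)=w^{\lambda-1}B_\lambda(\{x/w\})$, where $B_\lambda$ is the Bernoulli
polynomial. These numbers are $2$-adically bounded for $16\nmid w$. They satisfy
\eqref{dist} with the even factor $1-\chi(p)p^{\lambda-1}$, so the same
induction applies.
\end{proof}

Fix $(r,r_0)\in\{(1,0),(2,0),(2,1)\}$, and put
\[
\hat x:=rx+r_0,\qquad a(x):=\ov p(\hat x),
\]
with $a(x)=0$ for $x<0$. Let $t$ be the largest value of $\omega^*(n)$ among
positive $n\equiv r_0\pmod r$ with $2^k\nmid\ov p(n)$. We have $t\geq1$, since
$\ov p(3)=8$ and $\ov p(6)=40$. The maximality of $t$ allows us to exchange one
prime for many others. The argument is in the spirit of \cite{NS}.

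\begin{lemma}\label{exchange}
Suppose that $N\equiv r_0\pmod r$, that $\omega^*(N)=t-1$, and that
$2^k\nmid\ov p(Nn')$ for some $n'$ prime to $2N$. Let $\ell_0\nmid2N$ satisfy
$\leg{n'}{\ell_0}=-1$. Then one can prescribe an odd class for $\ell$ modulo
$8$, and the signs $\leg{\ell}{p}$ for the odd primes $p\mid N\ell_0$, so that
$2^k\nmid\ov p(N\ell)$ for every prime $\ell$ meeting these conditions.
\end{lemma}

\begin{proof}
Let $F:=\sum c(Nu)q^u$, summed over the $u$ prime to $2N$ with
$\leg{u}{\ell_0}=-1$. This is a modular form with real character, and its level
involves only primes dividing $2N\ell_0$. Let $2^v$ be the largest power of $2$
dividing all its coefficients, so that $v<k$. The form $2^{-v}F\Theta$ has
integral weight, and its reduction $G=\sum b(u)q^u$ modulo $2$ equals that of
$2^{-v}F$. Thus $G\neq0$ and $b(1)=0$. By the maximality of $t$, we also have
$b(u)=0$ whenever $\omega^*(u)\geq2$.

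Let $\mathcal G$ be the Galois group of the maximal extension of $\Q$ unramified
outside $2N\ell_0\infty$. The traces of Deligne's representations \cite{De},
together with those attached to Eisenstein series, give a continuous map $\tau$
from $\mathcal G$ to the Hecke algebra modulo $2$. It satisfies
$\tau(\mathrm{Frob}_\ell)=T_\ell$ and
\[
\tau(g)\tau(g')=\tau(gg')+\tau(gg'^{-1}),
\]
because the determinant takes values in $\Z_2^\times$. By Chebotarev's theorem,
each $\tau(g)$ equals $T_\ell$ for infinitely many $\ell$.

Let $\beta(g)$ be the coefficient of $q$ in $\tau(g)G$, so that
$\beta(\mathrm{Frob}_\ell)=b(\ell)$. In any product of two or more operators
$\tau(g)$, we may represent the factors by distinct primes. Such a product
therefore sends $G$ to a form in which the coefficient of $q$ is zero. This has
two consequences.

First, $\beta\neq0$. Otherwise $T_uG$ would have zero coefficient of $q$ for
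every $u$ prime to $2N\ell_0$, forcing $G=0$. Second,
$\beta(gg')=\beta(gg'^{-1})$, so $\beta$ is invariant under multiplication by
squares. Hence $\beta$ factors through the Galois group of the field generated
by $\sqrt{-1}$ and the $\sqrt p$ with $p\mid2N\ell_0$. Any element of this group
at which $\beta\neq0$ gives the required conditions.
\end{proof}

From now on $X$ is a large integer, and $\eta>0$ is a sufficiently small
absolute constant. We set
\[
L:=\log\log X,\qquad\delta:=\frac{L^{t-1}}{\log X},\qquad
Q:=(\log X)^{4\eta},\qquad U:=\lfloor X^{2/5}\rfloor,
\]
and we let $W=X^{o(1)}$ be the least common multiple of the positive integers
up to $Q$. For a function $f$, define
\[
\widetilde f(x):=\frac1U\sum_{v=1}^Uf(x+Wv).
\]
Let $S$ be the set of $x\in[1,X]$ such that $2^k\nmid a(x)$ and $\hat x=dp$,
where $p>X^{1/3}$ is prime, $d\leq X^{1/L}$, and $d$ is not divisible by the
square of a prime exceeding $\log X$. For such $x$ we have
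$\omega^*(d)\leq t-1$. Moreover,
\begin{equation}\label{size}
|S|\ll\delta X,\qquad
\#\{1\leq x\leq X:2^k\nmid a(x),\ x\notin S\}=o(\delta X).
\end{equation}

To see this, suppose that $2^k\nmid a(x)$. Write $\hat x=d_0p_1\cdots p_i$,
where $d_0$ is a square or twice a square, $p_1<\dots<p_i$ are odd primes, and
$i\leq t$. Landau's estimate for products of $i$ primes, summed over $d_0$,
gives the first bound. It also shows that the cases $d_0>\log X$, $i=0$, and
$x\leq X^{1/2}$ contribute $o(\delta X)$. In the remaining cases, $x\notin S$
forces $i\geq2$ and $p_{i-1}>X^{1/(2tL)}$. Summing first over $p_i$ bounds their
number by $O(XL^{t-2}\log L/\log X)$.

We need two estimates for primes. Let $\chi$ be a character modulo
$w\leq Z^{1/200}$, put $\psi(Z,\chi):=\sum_{n\leq Z}\chi(n)\Lambda(n)$ with
$\Lambda$ now the von Mangoldt function, and let $1_\chi$ be $1$ or $0$
according as $\chi$ is principal or not. The zero-free half-plane of \cite{OAI}
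and the explicit formula give
\begin{equation}\label{pnt}
\psi(Z,\chi)=1_\chi Z+O(Z^{7/8}\log^2Z).
\end{equation}
For $Z^{0.39}\leq H\leq Z^{0.9}$ they also give
\begin{equation}\label{short}
\int_Z^{2Z}|\psi(y+H,\chi)-\psi(y,\chi)-1_\chi H|^2\,dy\ll H^2Z^{0.99}.
\end{equation}
Indeed, truncate the explicit formula at height $T=Z^{0.63}$. The zeros
$\beta+i\gamma$ contribute $\ll H^2\log^2Z\sum_{|\gamma|\leq T}Z^{2\beta-1}$. Now
use $\beta\leq7/8$ and the bound
$N(\sigma,T,\chi)\ll(wT)^{3(1-\sigma)}\log^{14}(wT)$, valid for
$\sigma\geq1/2$ \cite[Theorem 12.1]{Mo}.

\begin{proposition}\label{lower}
There are constants $\alpha\in\Z_{\geq0}$ and $c>0$, and for each large $X$ an
integer $c_0\equiv r_0\pmod r$, with the following property. Apart from
$O(X^{1-c})$ exceptions, every $x\in[1,X]$ for which
$\hat x\equiv c_0\pmod{2^{\alpha+3}}$ and $\hat x$ has no odd prime factor up to
$Q$ satisfies
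\[
\widetilde{1_S}(x)\gg\delta\log Q.
\]
\end{proposition}

\begin{proof}
Fix $n_0\equiv r_0\pmod r$ with $2^k\nmid\ov p(n_0)$ and $\omega^*(n_0)=t$. Write
$n_0=2^\alpha p_1^{e_1}\cdots p_t^{e_t}u^2$, with all $e_i$ odd and $u$ prime to
$2p_1\cdots p_t$. Choose a prime $\ell_0\in(\log X,2\log X)$ with
$\leg{p_i}{\ell_0}=-1$ for all $i$.

We use Lemma \ref{exchange} to replace $p_1^{e_1}u^2$ by a prime $\ell_1$, then
$p_2^{e_2}$ by a prime $\ell_2$, and so on. At each step the allowed primes have
density $2^{-t-2}$. For $i<t$ we also require
\[
\frac{2i-1}{4t}L<\log\log\ell_i\leq\frac{2i}{4t}L.
\]
The modulus of the conditions on $\ell_i$ is then $\ell_i^{o(1)}$. By
\eqref{pnt}, the allowed $\ell_i$ have reciprocal sum $\gg L$. We obtain a set
$\mathcal D$ of integers $d=2^\alpha\ell_1\cdots\ell_{t-1}\leq X^{1/L}$ with
$\sum_{d\in\mathcal D}1/d\gg L^{t-1}$. For each $d\in\mathcal D$, we have
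$2^k\nmid\ov p(d\ell)$ whenever $\ell$ has a prescribed class modulo $8$ and
prescribed symbols at $\ell_0,\dots,\ell_{t-1}$. After discarding a fixed
proportion of the reciprocal sum, we may assume that the resulting class $c_0$
of $d\ell$ modulo $2^{\alpha+3}$ does not depend on $d$.

Let $x$ satisfy the stated conditions, with $X^{2/3}\leq x\leq X-WU$, and let
$d\in\mathcal D$. The equation $d\ell=\hat x+rWv$ with $1\leq v\leq U$ places
$\ell$ in an interval of length $H=rWU/d$ and in a reduced class modulo
$rW/2^\alpha$. This class lies in the prescribed class modulo $8$. The primes
$\ell_0,\dots,\ell_{t-1}$ do not divide $W$, so the other conditions are
independent of it.

Detect all the conditions by characters. There are $X^{o(1)}$ pairs consisting
of $d$ and a character, and each modulus is $X^{o(1)}$. By \eqref{short},
outside one set of $O(X^{1-c})$ values of $x$, the number of such primes $\ell$
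is
\[
\gg\frac{H}{\varphi(W)\log X}\gg\frac{U\log Q}{d\log X}
\]
for every $d\in\mathcal D$. Each of them gives an element $x+Wv$ of $S$, and
different $d$ give different elements. Summing over $d$ finishes the proof.
\end{proof}

\section{Sums along parabolas}
Choose $m\in[1,Y]$ and $n\in[1,X]$ uniformly at random, and put
\[
x_j=x_j(m,n):=n-jm-\frac{j(j-1)}2\qquad(1\leq j\leq h).
\]
We assume that $1\leq\delta h\leq B$ for a constant $B$. By \eqref{range}, all
the $x_j$ lie in $[1,X]$ with probability $1-o(1)$. In this section we regard
$S$ as a subset of $\Z/X\Z$ and reduce the $x_j$ modulo $X$. Then each $x_j$ is
uniformly distributed and independent of $m$.

We begin with an upper bound sieve. Its dependence on the number of points will
matter.

\begin{lemma}\label{sieve}
There is an absolute constant $C$ such that, for fixed $s\geq1$, large $X$, and
any interval of integers $I\subset[1,h]$,
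\[
\sum_{\substack{j_1,\dots,j_s\in I\\\text{distinct}}}\ \max_{b_1,\dots,b_s}
\Pr\left(x_{j_i}+b_i\in S\text{ for all }i\right)\leq(Cs^2\delta|I|)^s.
\]
\end{lemma}

\begin{proof}
Fix the $j_i$, and put $\Delta:=\prod_{i<i'}(j_i-j_{i'})$. At the cost of a
factor $3^s$ we may undo the reduction modulo $X$ and treat
$F_i:=r(x_{j_i}+b_i)+r_0$ as affine forms in $(m,n)$ over $\Z$. Let $\mathcal R$
be the set of primes in $(s^3+2,X^{1/(100s)}]$. On the event in question, the
part $d_i$ of $F_i$ composed of primes in $\mathcal R$ satisfies
$d_i\leq X^{1/L}$ and $\omega^*(d_i)\leq t-1$.

Fix $d_1,\dots,d_s$, and let $\Pi$ be the probability of obtaining these parts
when $(m,n)$ is uniform in $\prod_p\Z_p^2$. Impose the conditions at the primes
dividing $\prod d_i$, and sift by the other primes in $\mathcal R$ with
Selberg's sieve \cite[Section 6.5]{IK}, using weights supported up to
$\xi=X^{1/30}$. The sifting densities satisfy $g(p)\leq s/p$, so
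$\sum g(p)\log p\leq\frac12\log\xi$. By Markov's inequality, the sum
$\sum_{d\leq\xi}\prod_{p\mid d}g(p)/(1-g(p))$ over squarefree $d$ is then at
least half of the full Euler product. Hence the true probability is at most
$2\Pi+O(X^{-1/3})$. The total error, over $X^{o(1)}$ tuples $(d_i)$, is
negligible.

The sum of $\Pi$ over these tuples is at most
\[
L^{(t-1)s}\prod_{p\in\mathcal R}\E_p\,L^{-\#\{i:\ v_p(F_i)\text{ is odd}\}},
\]
where $\E_p$ is the average over $\Z_p^2$. If $p\nmid\Delta$, the $F_i$ are
pairwise independent modulo $p$. The local factor is then at most
$1-(1-1/L)(s/p-s^2/p^2)$. The other local factors are at most $1$. Since
$L\geq\sum_{p\in\mathcal R}1/p\geq L-2\log s-O(1)$, the last display is at most
\[
(C's^2\delta)^s\exp\Bigl(s\sum_{p\mid\Delta,\ p>s^3}\frac1p\Bigr)
\]
with $C'$ absolute. By H\"older's inequality over the pairs $i<i'$, the sum of
the exponential factor over $j_1,\dots,j_s$ is at most
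\[
2|I|^{s-1}\sum_{u\leq|I|}\ \prod_{p\mid u,\ p>s^3}\left(1+\frac{2s^3}p\right)
\leq2|I|^s\prod_{p>s^3}\left(1+\frac{2s^3}{p^2}\right)\ll|I|^s.\qedhere
\]
\end{proof}

Next we construct a majorant for $S$. Let $\mathcal P$ be the set of primes
between $z:=\exp((\log X)^\eta)$ and $\exp((\log X)^{1-\eta})$. Define
\[
\nu(x):=\eta^{\#\{\ell\in\mathcal P:\ \ell\mid\hat x\}},\qquad
\rho:=\prod_{\ell\in\mathcal P}\left(1-\frac{1-\eta}\ell\right)
\ll(\log X)^{-1+3\eta}.
\]
Then $\nu\geq\eta^t$ on $S$.

Consider a fixed number $s$ of integral affine forms $F_i$ in a fixed number of
variables, each ranging over an interval of length $\gg X^{1/4}$. Suppose that
modulo each $\ell\in\mathcal P$, every $\hat F_i$ vanishes with probability
$1/\ell$, and any two vanish together with probability at most $1/\ell^2$. Then
for every fixed $A$,
\begin{equation}\label{brun}
\E\prod_{i=1}^s\nu(F_i)=\rho^s+O((\log X)^{-A}).
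\end{equation}
This is Brun's pure sieve. Write the product as $\prod_\ell(1-y_\ell)$, where
$y_\ell\in[0,1]$ depends only on the variables modulo $\ell$ and has mean
$s(1-\eta)/\ell+O(\ell^{-2})$. Apply the Bonferroni inequalities of order
$J=\lfloor L^2\rfloor$. All moduli that occur are $X^{o(1)}$, and the truncation
error is $O((sL)^J/J!)$. This gives $\prod_\ell(1-\E y_\ell)$, which equals
$\rho^s(1+O(1/z))$.

We view $\nu$ on $\Z/X\Z$ through the representatives in $[1,X]$. In each use of
\eqref{brun} the forms are $x+O(X^{1/2})$, so this changes the averages by
$O(X^{-1/2})$.

\begin{lemma}\label{uniform}
Fix $s$ and $A$. Let $f_1,\dots,f_s$ be functions on $\Z/X\Z$ bounded by $1$, let
$0<|a_i|\leq h$ be integers, and let $\iota(i)\in\{1,2\}$. Then, averaging over
$x\in\Z/X\Z$ and $m_1,m_2\in[1,Y]$,
\[
\E\,(\nu(x)-\rho)\prod_{i=1}^sf_i(x+a_im_{\iota(i)})\ll(\log X)^{-A}.
\]
\end{lemma}

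\begin{proof}
Let $v_1,\dots,v_s$ be uniform in $[1,X^{1/4}]$. Replace $x$ by
$x+\sum_ia_iv_i$ and $m_\iota$ by $m_\iota-\sum_{\iota(i)=\iota}v_i$. The average
changes by $O(X^{-1/4})$, and the argument of $f_i$ does not involve $v_i$.
Applying the Cauchy--Schwarz inequality $s$ times bounds the $2^s$th power of
the absolute value of the new average by
\[
\E\prod_{\epsilon\in\{0,1\}^s}(\nu-\rho)\Bigl(x+\sum_ia_iv_i^{(\epsilon_i)}\Bigr).
\]
Since $h<z$, these forms are pairwise independent modulo every
$\ell\in\mathcal P$. Expand the product and use \eqref{brun}. The main terms
cancel.
\end{proof}

The next lemma says that averaging along a parabola smooths out everything
except structure to small moduli.

\begin{lemma}\label{fourier}
Let $I$ be any set of integers in $[1,h]$, let $G$ be a function of $(m,n)$, and
put $D(x):=\sum_{j\in I}\E(G\mid x_j=x)$. For $1\leq v\leq U$ we have
\[
\E_x|D(x)-D(x-Wv)|^2\ll\frac{h^2}Q\,\E|G|^2.
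\]
\end{lemma}

\begin{proof}
For $\theta\in X^{-1}\Z/\Z$ we have
\[
\E_xD(x)e(\theta x)=\E\,G(m,n)e(\theta n)K_\theta(m),\qquad
K_\theta(m):=\sum_{j\in I}e\left(-\theta\left(jm+\tfrac{j(j-1)}2\right)\right).
\]
By Cauchy--Schwarz in $m$ and Parseval in $n$, it suffices to show that
$|1-e(\theta Wv)|^2\,\E|K_\theta|^2\ll h^2/Q$ for every $\theta$. Let
$\mathcal U$ be the set of integers $|u|<h$ with $\|u\theta\|\leq h/Y$. Then
\[
\E|K_\theta|^2\leq h\sum_{|u|<h}|\E\,e(u\theta m)|\ll h(|\mathcal U|+1).
\]
If the elements of $\mathcal U$ are more than $Q$ apart, this is $O(h^2/Q)$.
Otherwise $\|u\theta\|\leq2h/Y$ for some $1\leq u\leq Q$. Since $u\mid W$, we then
have $\|\theta Wv\|\leq2hWU/Y\leq X^{-1/20}$, which again suffices.
\end{proof}

Fix a finite set $\mathcal K\subset\Z$, and let
$T:=\bigcup_{i\in\mathcal K}(S-i)$. The following proposition is the central
step. It uses nothing about the values of $\phi$ on $T$.

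\begin{proposition}\label{smooth}
Let $\phi$ be a function on $\Z/X\Z$ whose values are $2^k$th roots of unity,
with $\phi=1$ outside $T$. Put $\phi_j:=\phi$ for odd $j$ and
$\phi_j:=\ov\phi$ for even $j$. Then
\[
\E\prod_{j=1}^h\phi_j(x_j)=\E\prod_{j=1}^h\widetilde{\phi_j}(x_j)+o(1).
\]
\end{proposition}

\begin{proof}
Implied constants may depend on $B$, $k$, and $\mathcal K$. Put $u_j:=\phi_j-1$.
Fix a large integer $R$, and divide $[1,h]$ into $R$ intervals of nearly equal
length. We replace $\phi_j$ by $\widetilde{\phi_j}$ on one interval $I$ at a
time.

For complex numbers with $|1+w_j|\leq1$ we have
\[
\Bigl|\prod_j(1+w_j)-1-\sum_jw_j\Bigr|\leq\sum_{j<j'}|w_jw_{j'}|.
\]
By Lemma \ref{sieve} with $s=2$, we may therefore linearize both
$\prod_{j\in I}\phi_j(x_j)$ and $\prod_{j\in I}\widetilde{\phi_j}(x_j)$ with a mean
error $O(R^{-2})$. Over all intervals the error is $O(1/R)$. The product of the
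factors outside $I$ is an average of functions of the form
\[
G=\prod_{j\notin I}\phi_j(x_j+b_j).
\]
It thus suffices to prove, for fixed $R$ and uniformly in the $b_j$, that
\begin{equation}\label{goal}
\E\,G\sum_{j\in I}(u_j-\widetilde{u_j})(x_j)=o(1).
\end{equation}

We first approximate $G$ by a polynomial of bounded degree. Write
$\phi_j=e(z_j/2^k)$ with integers $0\leq z_j<2^k$. Then $G=e(Z/2^k)$, where
$Z:=\sum_{j\notin I}z_j(x_j+b_j)$. This sum is at most $2^k$ times the number of
$j$ with $x_j+b_j\in T$. There are at most $\binom si i^{s-i}$ partitions of an
$s$-element set into $i$ blocks. Lemma \ref{sieve} therefore gives, for each
fixed $s$ and large $X$,
\[
\E Z^s\leq(C_1s^2)^s,
\]
with $C_1$ independent of $s$. Choose $\gamma>0$ so small that
$\sum_{s\geq1}(\gamma^2C_1s^2)^s/(2s)!\leq1$.

Let $\varepsilon\in(0,1)$. By Bernstein's weighted approximation theorem (see
\cite{Lu}), every bounded continuous function on $\mathbb R$ is a limit of
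polynomials in the supremum norm with weight $e^{-\gamma|y|/2}$. Apply this to
the even function $e(y^2/2^k)$ and take even parts. We obtain a polynomial $P$
such that
\[
|e(y/2^k)-P(y)|^2\leq\varepsilon^2\cosh(\gamma\sqrt y)\qquad(y\geq0).
\]
The left side grows polynomially. So the inequality remains true with
$2\varepsilon^2$ in place of $\varepsilon^2$ when the hyperbolic cosine is
replaced by a sufficiently long, fixed partial sum of its Taylor series. It
follows that $\E|G-P(Z)|^2\leq4\varepsilon^2$ for large $X$. By Lemma
\ref{sieve}, the sum over $I$ in \eqref{goal} is bounded in $L^2$. Replacing $G$
by $P(Z)$ in \eqref{goal} therefore costs $O(\varepsilon)$.

We treat the odd and the even $j\in I$ separately, so that $u_j=u$ does not
depend on $j$. Let $D(x):=\sum_j\E(P(Z)\mid x_j=x)$, summed over these $j$, and
put $D_v(x):=D(x)-D(x-Wv)$. The quantity to be bounded is
\[
\E_x(u-\widetilde u)(x)D(x)=\frac1U\sum_{v=1}^U\E_x\,u(x)D_v(x).
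\]
Since $u$ is supported on $T$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|\E_x\,uD_v|^2\ll\delta\sum_{i\in\mathcal K}\E_x\,\nu(x+i)|D_v(x)|^2.
\end{equation}

Now $P(Z)$ is a linear combination, with bounded coefficients, of $h^{O(1)}$
products of boundedly many bounded functions of the $x_{j'}$ with $j'\notin I$.
Given $x_j=x$ with $j\in I$, we have $x_{j'}=x+(j-j')m+\text{constant}$, and
$j-j'\neq0$. Thus $|D_v(x)|^2$ is a similar combination of $h^{O(1)}$ averages of
the type appearing in Lemma \ref{uniform}. That lemma allows us to replace $\nu$
by $\rho$ in \eqref{cs}, with error $o(1)$. By Lemma \ref{fourier}, what remains
is
\[
\ll\frac{\delta\rho h^2}Q\ll\frac{\rho\log X}Q\ll(\log X)^{-\eta}.
\]
Letting $\varepsilon\to0$ proves \eqref{goal}.
\end{proof}

We now specialize $\phi$. Let $c_i$ ($i\in\mathcal K$) be fixed integers, at
least one of which is odd, and put
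\begin{equation}\label{Phi}
\Phi_h(m,n):=e\Bigl(2^{-k}\sum_{j=1}^h(-1)^{j-1}
\sum_{i\in\mathcal K}c_i\,a(x_j+i)\Bigr).
\end{equation}
In this formula the $x_j$ are integers, not residues.

\begin{proposition}\label{decay}
For each $\varepsilon>0$ there is a $B_0\geq1$ such that, for every fixed
$B>B_0$, we have $|\E\,\Phi_h|\leq\varepsilon+o(1)$ whenever
$B_0\leq\delta h\leq B$.
\end{proposition}

\begin{proof}
By \eqref{size}, replacing $a$ by $a\cdot1_S$ and reducing the $x_j$ modulo $X$
changes $\Phi_h$ with probability $o(1)$. We may thus apply Proposition
\ref{smooth} with
$\phi(x)=e\bigl(2^{-k}\sum_ic_i(a\cdot1_S)(x+i)\bigr)$.

Let $\pi(x)$ be the proportion of $v\leq U$ with $\phi(x+Wv)\neq1$. Distinct
$2^k$th roots of unity are a fixed distance apart. Hence there is a $c_1>0$ such
that $|\widetilde\phi(x)|\leq e^{-c_1\pi(x)}$ whenever $\pi(x)\leq\frac12$. By
\eqref{brun} we have $\E\,\pi(x)^2\ll\rho^2=o(\delta)$. So $\pi(x_j)\leq\frac12$
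for all $j$, with probability $1-o(1)$.

Choose $i_0$ with $c_{i_0}$ odd. Then $\phi(x)\neq1$ if $x+i_0\in S$ and no other
$x+i$ lies in $S$. By \eqref{brun} again, two different shifts $x+i$ lie in $S$
for only a proportion $O(\rho^2)=o(\delta)$ of the $x$. Therefore, with
probability $1-o(1)$,
\begin{equation}\label{exp}
\prod_{j=1}^h|\widetilde{\phi_j}(x_j)|\leq
2\exp\Bigl(-c_1\sum_{j=1}^h\widetilde{1_S}(x_j+i_0)\Bigr).
\end{equation}

We bound the sum from below. After translating $n$, we may take $i_0=0$. With
probability $1-o(1)$, every $x_j$ lies in $[1,X]$ and none is exceptional in
Proposition \ref{lower}. The sum is then $\gg J\delta\log Q$, where $J$ counts
the $j\leq h$ such that $\hat x_j\equiv c_0\pmod{2^{\alpha+3}}$ and $\hat x_j$
has no odd prime factor up to $Q$. We have
\begin{equation}\label{square}
8\hat x_j=N-r(2j+2m-1)^2,\qquad N:=r\left(8n+(2m-1)^2\right)+8r_0.
\end{equation}
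Every integer congruent to $1$ modulo $8$ is a $2$-adic square. So the condition
modulo $2^{\alpha+3}$ holds on at least one class of $j$ modulo $2^{\alpha+4}$.
An odd prime $p$ divides $\hat x_j$ for $1+\leg{rN}p\leq2$ classes of $j$. Since
$h\geq Q^{1/(8\eta)}$ and $\eta$ is small, the fundamental lemma of the sieve
\cite[Lemma 6.3]{IK} gives
\[
J\gg\frac h{\log Q}\exp\Bigl(-\sum_{2<p\leq Q}\frac1p\leg{rN}p\Bigr).
\]
For each $m$, the mean square over $n$ of the last sum is $O(1)$, since the
cross terms cancel. Hence, outside an event of probability
$\varepsilon/2+o(1)$, the sum in \eqref{exp} is at least $c(\varepsilon)\delta h$
for some $c(\varepsilon)>0$. Now choose $B_0$ so that
$2e^{-c_1c(\varepsilon)B_0}\leq\varepsilon/2$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}
\begin{proof}[Proof of Theorem \ref{main}]
By symmetry it is enough to consider $1\leq m\leq Y$. Since $a(x)=\ov p(rx+r_0)$,
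formula \eqref{gf} says that
\[
C(m,n):=\sum_{j\geq1}(-1)^{j-1}\bigl(a(x_j(m,n))-a(x_j(m+1,n))\bigr)
\]
equals $\ov M(m,n)$ when $r=1$, and $\ov{M2}(m,2n+r_0)$ when $r=2$. Condition
\eqref{range} remains valid when $X$ is halved. So it suffices to prove the
assertion for $C(m,n+1),\dots,C(m,n+s)$ in each of the three cases $(r,r_0)$.

We first show that $8\mid C(m,n)$ with probability $1-o(1)$. Put
$\vartheta:=\sum_{i\geq1}(-1)^iq^{i^2}$. Then
\[
\ov P=(1+2\vartheta)^{-1}\equiv1-2\vartheta+4\sum_{i\geq1}q^{2i^2}\pmod8.
\]
Hence $8\mid\ov p(y)$ unless $y$ is a square or twice a square. If some
$\hat x_j$ has this form, then by \eqref{square} the integer $N$ is represented
by $ru^2+8v^2$ or by $ru^2+16v^2$. In that case no prime $\ell\equiv7\pmod8$
divides $N$ exactly once. For any fixed bound $K$, this has probability at most
\[
\prod_{\ell\leq K,\ \ell\equiv7\,(8)}
\left(1-\frac1\ell+\frac1{\ell^2}\right)+o(1),
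\]
and the product tends to $0$ as $K\to\infty$. The same argument applies with
$m+1$ in place of $m$.

By orthogonality of characters, it remains to prove that
\begin{equation}\label{weyl}
\E\,e\Bigl(2^{-k}\sum_{i=1}^su_iC(m,n+i)\Bigr)\to0
\end{equation}
for every $k\geq4$ and all integers $u_1,\dots,u_s$ that are not all even. Fix
such data, and put
\[
A(x):=\sum_{i=1}^su_ia(x+i),\qquad
g(m,n):=e\Bigl(2^{-k}\sum_{j\geq1}(-1)^{j-1}A(x_j(m,n))\Bigr).
\]
The average in \eqref{weyl} is $\E\,g(m,n)\ov{g(m+1,n)}$.

Define $\sigma_h(m,n):=(m+h,x_h(m,n))$. Then $x_j\circ\sigma_h=x_{j+h}$ and
$\sigma_h\sigma_{h'}=\sigma_{h+h'}$. The map $\sigma_h$ is injective, and for
$h=O(\log X)$ it keeps all but a proportion $o(1)$ of our rectangle inside the
rectangle. It therefore changes averages of bounded functions by $o(1)$. For
even $h$ we have
\begin{equation}\label{cocycle}
g=(g\circ\sigma_h)\cdot e\Bigl(2^{-k}\sum_{j=1}^h(-1)^{j-1}A(x_j)\Bigr).
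\end{equation}

First let $h$ be even and fixed. By \eqref{size}, the last factor in
\eqref{cocycle} equals $1$ with probability $1-o(1)$. Also
$\sigma_h(m,n)+(1,0)=\sigma_h(m+1,n+h)$. Composing with $\sigma_h$ therefore
gives
\[
\E\,g(m,n)\ov{g(m+1,n)}=\E\,g(m,n)\ov{g(m+1,n+h)}+o(1).
\]
Average over $h=2,4,\dots,2H$ for a fixed $H$, and apply the Cauchy--Schwarz
inequality. The square of the absolute value of the average in \eqref{weyl} is
then at most
\[
\frac1H+\max_{0<b<2H}|\E\,\Psi_b|+o(1),\qquad
\Psi_b(m,n):=g(m,n)\ov{g(m,n+b)}.
\]
So it is enough to show that $\E\,\Psi_b\to0$ for each fixed $b\geq1$.

Write $A(x)-A(x+b)=\sum_ic_ia(x+i)$. If $i$ is the least index with $u_i$ odd,
then $c_i$ is odd. By \eqref{cocycle}, we have
$\Psi_b=(\Psi_b\circ\sigma_h)\Phi_h$ for even $h$, with $\Phi_h$ as in
\eqref{Phi}. Given $\varepsilon>0$, take $B_0$ from Proposition \ref{decay} and
put $h:=2\lceil B_0/\delta\rceil$. For fixed $H$, the Cauchy--Schwarz inequality
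gives
\[
|\E\,\Psi_b|^2\leq\E\Bigl|\frac1H\sum_{i=1}^H\Psi_b\circ\sigma_{ih}\Bigr|^2+o(1)
\leq\frac1H+\max_{1\leq i<H}|\E\,\Phi_{ih}|+o(1).
\]
By Proposition \ref{decay}, the right side is at most $1/H+\varepsilon+o(1)$.
Since $H$ and $\varepsilon$ are arbitrary, \eqref{weyl} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $f(m,n)$ be the indicator function of the congruence, minus $2^{3-k}$. For
either crank, Theorem \ref{main} gives $\E\,f(m,n)f(m,n+2i)\to0$ for every fixed
$i\geq1$. Hence, for fixed $H$,
\[
\E_m\left|\E_nf(m,n)\right|^2
\leq\E\Bigl|\frac1H\sum_{i=1}^Hf(m,n+2i)\Bigr|^2+o(1)\leq\frac1H+o(1).
\]
The left side therefore tends to $0$, and Chebyshev's inequality completes the
proof.
\end{proof}

\end{document}
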